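# The length of the full transformation semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the longest chain of subsemigroups of the full transformation semigroup $T_n$ has length asymptotic to $n^n/(1+(e-1)^2)$. This answers a question of Cameron, Gadouleau, Mitchell and Péresse, who proved the lower bound $(e^{-2}-o(1))n^n$. We also answer their question on the number of subsemigroups of $T_n$, by showing that it is $2^{o(n^n)}$. Both results follow from a structure theorem for families of partitions and sets in which no set is a transversal of any of the partitions.

## 1. Introduction

Let $T_n$ be the semigroup of all maps of $[n]=\{1,\dots,n\}$ to itself, acting on the right. The *length* $l(S)$ of a finite semigroup is the largest $l$ for which there is a chain $S_0\subsetneq\dots\subsetneq S_l$ of non-empty subsemigroups.

Write $\Pi_k$ for the set of partitions of $[n]$ into $k$ blocks, and $\Sigma_k$ for the set of $k$-subsets of $[n]$. A *league* is a pair $\mathcal P\subseteq\Pi_k$, $\mathcal A\subseteq\Sigma_k$ such that no member of $\mathcal A$ is a transversal of a member of $\mathcal P$. Let $F(n,k)$ be the maximum of $|\mathcal P||\mathcal A|$ over all leagues.

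### Previous results

The length of the symmetric group was found by Cameron, Solomon and Turull [3], and that of the symmetric inverse semigroup by Ganyushkin and Livinsky [8]. For $T_n$, the best results we know of are due to Cameron, Gadouleau, Mitchell and Péresse [2]. They proved
$$l(T_n)\ \ge\ \sum_k k!\,F(n,k)-1\ \ge\ (e^{-2}-o(1))\,n^n,\qquad e^{-2}=0.1353\ldots,$$
and showed that $T_n$ has at least $2^{\Omega(n^{n-1/2})}$ subsemigroups. They also found $F(n,k)$ for $k\in\{1,2,n-1,n\}$ and for $n\le7$. They posed the following problems.

1. Does $l(T_n)/n^n$ converge, and if so, to what?
2. Does $T_n$ have at least $c^{|T_n|}$ subsemigroups for some $c>1$?
3. Evaluate $F(n,k)$.

### New results

We settle the first two problems, and solve the third asymptotically when $k/n$ has a limit in $(0,1)$.

**Theorem 1.**
$$\lim_{n\to\infty}\frac{l(T_n)}{n^n}=\frac1{1+(e-1)^2}=0.2530\ldots$$

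A set $U\subseteq T_n$ is *independent* if no element of $U$ lies in the semigroup generated by the others.

**Theorem 2.** *The largest independent subset of $T_n$ has size $o(n^n)$. Consequently $T_n$ has $2^{o(n^n)}$ subsemigroups.*

For $q\in(0,1)$, define $\lambda>0$ and $p$ by
$$q=\frac{1-e^{-\lambda}}{\lambda},\qquad p=e^{-\lambda}.\tag{1}$$
Then $p<q$, and $q=1-1/e$ gives $p=1/e$. Let $\nu_p$ be the law of a random subset of a given finite set that contains each point independently with probability $p$. Put $\operatorname{wt}(X)=\sum_{i\in X}2^{-i}$. A *lexicographic family* consists of the $j$ heaviest subsets of $[m]$, for some $m$ and some $0\le j\le2^m$.

**Theorem 3.** *If $k/n\to q\in(0,1)$, then*
$$\frac{F(n,k)}{|\Pi_k||\Sigma_k|}\ \longrightarrow\ \sup_{\mathcal L}\ \nu_p(\mathcal L)\bigl(1-\nu_q(\mathcal L)\bigr),$$
*where $\mathcal L$ ranges over lexicographic families. If $p\le\frac12\le q$, the limit is $p(1-q)$.*

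In particular, the league bound of [2] cannot give a constant larger than $e^{-2}$.

### Method

Our argument has a parallel in the approach of Cameron, East, FitzGerald, Mitchell, Pebody and Quinn-Gregson [1] to rectangular bands in $T_n$. They regard images as edges of a hypergraph and kernels as partitions of it. In their setting every edge is a transversal of every partition, and they repeatedly contract a pair of vertices lying in a common block.

Chains lead to the opposite situation, in which no edge is a transversal. We also exploit pairs of vertices in a common block, but use linearly many at once. This shows that every league is essentially determined by boundedly many points (Theorem 7). The way we then apply a junta theorem follows Dinur and Friedgut [4].

## 2. Preliminaries

Except in Section 3, $q\in(0,1)$ is fixed, $p$ is given by (1), and $k=k(n)$ is an arbitrary sequence with $k/n\to q$. Constants do not depend on this sequence. We write $\mu$ for the uniform probability measure on $\Pi_k$ or $\Sigma_k$.

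An *up-set* is a family closed under taking supersets. Lexicographic families are up-sets. For a partition $\pi$, let $\sigma(\pi)$ be the set of points that form singleton blocks. Every transversal of $\pi$ contains $\sigma(\pi)$.

We use the following version of Friedgut's junta theorem [7], due to Wimmer [10]; see also [6].

**Junta theorem.** *For all $K,\delta>0$ there is $C=C(q,K,\delta)$ such that the following holds for large $n$. Let $A\in\Sigma_k$ and a transposition $\tau$ of $[n]$ be uniform and independent. If $\mathcal V\subseteq\Sigma_k$ satisfies*
$$\Pr(A\in\mathcal V,\ A\tau\notin\mathcal V)\le K/n,$$
*then there are $J\subseteq[n]$ with $|J|\le C$ and $\mathcal G\subseteq2^J$ such that $\mathcal V$ and $\{A:A\cap J\in\mathcal G\}$ differ in a set of measure at most $\delta$.*

We also need some standard facts about random partitions. Write $S(n,k)=|\Pi_k|$.

**Lemma 4.** *Let $\pi\in\Pi_k$ and $A\in\Sigma_k$ be uniform, and let $J\subseteq[n]$ have bounded size.*

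*(a) The laws of $\sigma(\pi)\cap J$ and $A\cap J$ are within $o(1)$ of $\nu_p$ and $\nu_q$, respectively.*

*(b) With probability $1-o(1)$, the points of $J$ lie in distinct blocks and $\pi$ has $(q-p+o(1))n$ non-singleton blocks.*

*(c) We have $k\,S(n,k+1)/S(n,k)\to(1-p)/p$.*

*Proof.* The statement about $A$ is immediate. Let $Z_1,Z_2,\dots$ be independent Poisson variables of parameter $\lambda_n$, conditioned to be positive, where $\lambda_n$ is chosen so that $\mathbb EZ_i=n/k$. Then $\lambda_n\to\lambda$, and
$$S(a,b)=\frac{a!}{b!}\,\frac{(e^{\lambda_n}-1)^b}{\lambda_n^a}\,\Pr(Z_1+\dots+Z_b=a).$$
For $(a,b)=(n,k)$ and $(n-1,k-1)$, the value $a$ is within $O(1)$ of the mean of the sum. The local central limit theorem, which is uniform for parameters in a compact subset of $(0,\infty)$, shows that the two probabilities are asymptotically equal. Thus
$$\frac{S(n-1,k-1)}{S(n,k)}\to\frac{q\lambda}{e^\lambda-1}=p.$$

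It follows that $r$ given points are all singletons with probability $S(n-r,k-r)/S(n,k)\to p^r$. Inclusion–exclusion gives (a). The cases $r=1,2$ and Chebyshev's inequality give $|\sigma(\pi)|/n\to p$ in probability. Two given points share a block with probability $S(n-1,k)/S(n,k)\le1/k$, so (b) holds. Finally, (c) follows from $S(n+1,k+1)=S(n,k)+(k+1)S(n,k+1)$. ∎

The number of maps of rank $k$ is $N_k=k!\,|\Pi_k||\Sigma_k|$. The rank of a uniform element of $T_n$ has mean $(1-1/e)n+O(1)$ and variance $O(n)$; see [2, Section 4.1]. Call $k$ *central* if $|k-(1-1/e)n|\le n^{2/3}$. All but $o(n^n)$ maps have central rank. Since the sequence $k(n)$ is arbitrary, our estimates for $q=1-1/e$ hold uniformly over central $k$. In particular, Lemma 4(c) gives
$$\frac{N_{k+1}}{N_k}=(n-k)\frac{S(n,k+1)}{S(n,k)}=1+o(1)\qquad\text{for central }k.\tag{2}$$

The next lemma is a known consequence of the Kruskal–Katona theorem; compare [5].

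**Lemma 5.** *Let $\mathcal F$ be an up-set on a finite set and $\mathcal L$ a lexicographic family. If $\nu_p(\mathcal F)>\nu_p(\mathcal L)$, then $\nu_q(\mathcal F)\ge\nu_q(\mathcal L)$.*

*Proof.* By adding unused coordinates, assume both families have ground set $[m]$. For large $N$, put $a=\lfloor pN\rfloor$ and $b=\lfloor qN\rfloor$. Let $\mathcal F^{(a)}$ consist of the $a$-sets $X\subseteq[N]$ with $X\cap[m]\in\mathcal F$, and define $\mathcal F^{(b)},\mathcal L^{(a)},\mathcal L^{(b)}$ similarly. Then $|\mathcal F^{(a)}|\ge|\mathcal L^{(a)}|$ for large $N$.

The Kruskal–Katona theorem says that, among families of $a$-sets of a given size, the family of heaviest sets has the fewest $b$-element supersets. The family $\mathcal L^{(a)}$ is of this form, and its $b$-element supersets are exactly the members of $\mathcal L^{(b)}$. Those of $\mathcal F^{(a)}$ lie in $\mathcal F^{(b)}$. Hence $|\mathcal F^{(b)}|\ge|\mathcal L^{(b)}|$. Divide by $\binom Nb$ and let $N\to\infty$. ∎

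## 3. From chains to orders

Call a linear order $\prec$ on the disjoint union $\Pi_k\sqcup\Sigma_k$ *admissible* if $\pi\prec A$ whenever $A$ is a transversal of $\pi$. Let $M(n,k)$ be the maximum, over admissible orders, of the number of pairs $(\pi,A)$ with $A\prec\pi$.

The *cell* $H(\pi,A)$ is the set of $k!$ maps with kernel $\pi$ and image $A$. If $f$ and $g$ have rank $k$, then $fg$ has rank $k$ exactly when $\operatorname{im}f$ is a transversal of $\ker g$. In that case $fg\in H(\ker f,\operatorname{im}g)$.

**Proposition 6.**
$$-1\ \le\ l(T_n)-\sum_{k=1}^n k!\,M(n,k)\ \le\ \sum_{k=1}^n|\Pi_k||\Sigma_k|\,(1+\log_2k!)=o(n^n).$$

*Proof. Lower bound.* Fix an optimal admissible order for each $k$. List the maps $f$ of rank $k$ with $\operatorname{im}f\prec\ker f$ as $f_1,f_2,\dots$, in non-decreasing order of image. There are $k!\,M(n,k)$ of them. If $f,g$ are on the list and $fg$ has rank $k$, then
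$$\operatorname{im}(fg)=\operatorname{im}g\prec\ker g\prec\operatorname{im}f\prec\ker f=\ker(fg).$$
So $fg$ is on the list and precedes $f$. Hence $\{f_1,\dots,f_j\}$, together with all maps of rank less than $k$, is a subsemigroup. As $k$ and $j\ge1$ vary, these subsemigroups form a strictly increasing chain.

*Upper bound.* Given a chain $S_0\subsetneq\dots\subsetneq S_l$, choose $x_i\in S_i\setminus S_{i-1}$ for $1\le i\le l$. For each cell $H=H(\pi,A)$ meeting $S_l$, let $i(H)$ be the least $i$ with $S_i\cap H\ne\emptyset$. Call $H$ *recurrent* if $Aw$ is a transversal of $\pi$ for some $w\in S_{i(H)}\cup\{\mathrm{id}\}$, and *transient* otherwise.

Suppose $H$ is recurrent, with witness $w$. Under the sandwich operation $f*g=fwg$, the cell $H$ is a group, since $f\mapsto(wf)|_A$ is an isomorphism onto $\operatorname{Sym}(A)$. For $i\ge i(H)$, the set $S_i\cap H$ is non-empty and closed under $*$, so it is a subgroup. By Lagrange's theorem, $H$ contains at most $1+\log_2k!$ of the $x_i$.

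To count transient cells of rank $k$, form a digraph on $\Pi_k\sqcup\Sigma_k$. Draw $A\to\pi$ if $A$ is a transversal of $\pi$, and $\pi\to A$ if $H(\pi,A)$ is transient. Suppose there is a directed cycle
$$\pi_1\to A_1\to\pi_2\to\dots\to\pi_r\to A_r\to\pi_1.$$
Write $H_j=H(\pi_j,A_j)$, and label the cycle so that $i(H_1)$ is the largest of the $i(H_j)$. Choose $g_j\in S_{i(H_1)}\cap H_j$. The product $w=g_2\cdots g_r$ (the identity if $r=1$) maps $A_1$ onto $A_r$, which is a transversal of $\pi_1$. So $H_1$ is recurrent, a contradiction.

The digraph is therefore acyclic, and there is a linear order in which every arc points downwards. This order is admissible, and $A\prec\pi$ for every transient cell. Thus there are at most $M(n,k)$ transient cells of rank $k$, each containing at most $k!$ of the $x_i$.

The error term equals $\sum_kN_k(1+\log_2k!)/k!$. It is $o(n^n)$ because $(1+\log_2k!)/k!$ is at most $1$ and tends to $0$, and almost all maps have central rank. ∎

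## 4. The structure of leagues

If $\mathcal F\subseteq2^J$ is an up-set, then $\{\pi:\sigma(\pi)\cap J\in\mathcal F\}$ and $\{A:A\cap J\notin\mathcal F\}$ form a league. We show that every league is almost contained in one of these, with $|J|$ bounded.

**Theorem 7.** *For every $\varepsilon\in(0,1)$ there is a positive integer $C=C(q,\varepsilon)$ such that the following holds for large $n$. For every league $(\mathcal P,\mathcal A)$ there are $J\subseteq[n]$ with $|J|\le C$ and an up-set $\mathcal F\subseteq2^J$ such that*
$$\mu\{\pi\in\mathcal P:\sigma(\pi)\cap J\notin\mathcal F\}\le\varepsilon,\qquad \mu\{A\in\mathcal A:A\cap J\in\mathcal F\}\le\varepsilon.$$

*Proof.* Put $\alpha=\frac14\min(q-p,1-q)$, $K=8/\alpha$ and $\delta=\varepsilon^2/10$.

**Step 1: cubes.** Choose $t\le\alpha n$ disjoint pairs of points, and a set of $k-t$ further points. The $2^t$ sets consisting of these further points and one point from each pair form a *$t$-cube* $Q\subseteq\Sigma_k$. The group $\operatorname{Sym}([n])$ is transitive on the pairs $(Q,A)$ with $Q$ a $t$-cube and $A\in Q$.

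Call a cube *clean* if it is disjoint from $\mathcal A$, and let $\beta_t$ be the proportion of $t$-cubes that are clean. Subcubes of clean cubes are clean, so $1\ge\beta_0\ge\beta_1\ge\dots\ge0$. We can therefore fix $t$ with $2\le t\le\alpha n-1$ and
$$\Delta:=\beta_{t-2}-\beta_{t+1}\le\frac4{\alpha n}.$$

Choose $(Q,A)$ uniformly, and independently choose a uniform transposition $\tau$. We claim that
$$\Pr(Q\text{ is clean and }Q\tau\text{ is not})\le2\Delta\le K/n.\tag{3}$$

For each pair of $Q$ that contains a point moved by $\tau$, fix the choice made by $A$. This gives an $s$-cube $Q'\subseteq Q$ with $t-2\le s\le t$. Since $\tau$ moves no point in a pair of $Q'$, either $Q'\tau=Q'$ or $Q'\cup Q'\tau$ is an $(s+1)$-cube. If $Q$ is clean and $Q\tau$ is not, one of the following occurs:

- $Q'$ is clean, and $Q'\cup Q'\tau$ is an $(s+1)$-cube that is not clean;
- $Q'\tau$ is clean, and the cube $Q\tau$ containing it is not.

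Condition on $s$ and on whether $Q'\tau=Q'$. The conditional law is still invariant under relabelling $[n]$, so each cube mentioned is uniform among cubes of its dimension. The two events therefore have conditional probabilities at most $\beta_s-\beta_{s+1}$ and $\beta_s-\beta_t$. Both are at most $\Delta$, proving (3).

Let $\varphi(A)$ be the proportion of clean cubes among the $t$-cubes containing $A$. Then $\varphi=0$ on $\mathcal A$. Put $\mathcal V_\theta=\{A:\varphi(A)>\theta\}$. Conditioning on $A$ and $\tau$ in (3), we obtain
$$\int_0^1\Pr(A\in\mathcal V_\theta,\ A\tau\notin\mathcal V_\theta)\,d\theta=\mathbb E\max\{\varphi(A)-\varphi(A\tau),0\}\le K/n.\tag{4}$$

**Step 2: choosing $J$.** For $0<\eta\le1$, let $c(\eta)$ be the constant in the junta theorem for the parameters $2K/\eta$ and $\delta$. Define
$$\eta_0=1,\qquad \eta_{i+1}=\delta\,2^{-c(\eta_i)}\eta_i.$$
The sets $\{A:\eta_{i+1}<\varphi(A)\le\eta_i\}$ are disjoint, so one of them, with $i\le1/\delta$, has measure at most $\delta$. Fix this $i$ and put $\mathcal V=\mathcal V_{\eta_{i+1}}$. Note that $\mathcal V\cap\mathcal A=\emptyset$.

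For some $\theta\in[\eta_i/2,\eta_i]$, the integrand in (4) is at most $2K/(\eta_in)$. The sets $\mathcal V_\theta$ and $\mathcal V$ differ in measure at most $\delta$. Applying the junta theorem to $\mathcal V_\theta$ gives $J$ and $\mathcal G\subseteq2^J$ with $|J|\le c(\eta_i)$ and
$$\mu\bigl(\mathcal V\,\triangle\,\{A:A\cap J\in\mathcal G\}\bigr)\le2\delta.\tag{5}$$
The size of $J$ is bounded in terms of $q$ and $\varepsilon$ alone. The definition of $\eta_{i+1}$ also gives
$$2^{|J|}\varphi(A)\le\delta\qquad\text{for all }A\notin\mathcal V.\tag{6}$$

**Step 3: comparing partitions with sets.** Call $\pi$ *good* if the points of $J$ lie in distinct blocks and at least $t$ non-singleton blocks avoid $J$. By Lemma 4(b), a proportion $1-o(1)$ of partitions are good. For $x,y\subseteq J$, define
$$a(x)=\Pr(\pi\in\mathcal P\mid\pi\text{ good},\ \sigma(\pi)\cap J=x),\qquad b(y)=\Pr(A\in\mathcal V\mid A\cap J=y).$$
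The conditioning events are non-empty for large $n$, by Lemma 4. We claim that
$$a(x)\le b(y)+\delta\qquad\text{whenever }x\subseteq y.\tag{7}$$

Choose a uniform good $\pi$ with $\sigma(\pi)\cap J=x$. Then choose a uniform transversal $A$ of $\pi$ with $A\cap J=y$. Such a transversal exists, because the points of $J$ lie in distinct blocks and no point of $J\setminus y$ is a singleton.

Next choose, uniformly, $t$ non-singleton blocks that avoid $J$. In each of them, pair the point of $A$ with a uniformly chosen other point of the block. These pairs determine a $t$-cube $Q\ni A$. All members of $Q$ are transversals of $\pi$, so $Q$ is clean whenever $\pi\in\mathcal P$.

The law of $(Q,A)$ is invariant under $\operatorname{Sym}([n]\setminus J)$. This group is transitive on the $(Q,A)$ for which $A\in Q$, $A\cap J=y$, and the pairs of $Q$ avoid $J$. Hence $A$ is uniform subject to $A\cap J=y$. Given $A$, the cube $Q$ is uniform among the $t$-cubes containing $A$ whose pairs avoid $J$.

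These form a proportion at least $2^{-|J|}$ of all $t$-cubes containing $A$. Indeed, the pairs of a uniform cube containing $A$ cover a uniform $t$-subset of $A$ and an independent uniform $t$-subset of its complement. Since $t\le\frac13\min(k,n-k)$, each successive point of $J$ is avoided with conditional probability at least $\frac12$ for large $n$.

By (6), we conclude that $\Pr(Q\text{ clean}\mid A)\le\delta$ for $A\notin\mathcal V$. Therefore $a(x)\le\Pr(Q\text{ clean})\le b(y)+\delta$, proving (7).

**Step 4: the up-set.** Let $\mathcal F$ be the up-set generated by $\{x:a(x)>\varepsilon/2\}$. Then
$$\mu\{\pi\in\mathcal P:\sigma(\pi)\cap J\notin\mathcal F\}\le\varepsilon/2+o(1).$$
By (7), $b(y)\ge\varepsilon/4$ for all $y\in\mathcal F$. So (5) gives
$$\mu\{A:A\cap J\in\mathcal F\setminus\mathcal G\}\le8\delta/\varepsilon.$$
As $\mathcal A\cap\mathcal V=\emptyset$, it also gives $\mu\{A\in\mathcal A:A\cap J\in\mathcal G\}\le2\delta$. The last two bounds sum to at most $10\delta/\varepsilon=\varepsilon$. ∎

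**Corollary 8.** *Fix a lexicographic family $\mathcal L$ and $\eta\in(0,1)$. For large $n$, every league with $\mu(\mathcal P)\ge\nu_p(\mathcal L)+\eta$ satisfies $\mu(\mathcal A)\le1-\nu_q(\mathcal L)+\eta$.*

*Proof.* Apply Theorem 7 with $\varepsilon=\eta/2$. By Lemma 4(a),
$$\nu_p(\mathcal F)\ge\mu(\mathcal P)-\eta/2-o(1)>\nu_p(\mathcal L),\qquad \mu(\mathcal A)\le1-\nu_q(\mathcal F)+\eta/2+o(1).$$
Now use Lemma 5. ∎

## 5. Proofs of Theorems 1 and 3

**Proposition 9.** *If $k/n\to q\in(0,1)$, then*
$$\frac{M(n,k)}{|\Pi_k||\Sigma_k|}\ \longrightarrow\ \kappa:=\frac{p(1-q)}{p(1-q)+q(1-p)}.$$

*Proof.* Fix $m$, and let $X\sim\nu_p$ and $Y\sim\nu_q$ be independent subsets of $[m]$. Put $r=pq+(1-p)(1-q)<1$. Considering the first point at which $X$ and $Y$ differ gives
$$\Pr(\operatorname{wt}Y<\operatorname{wt}X)=\kappa(1-r^m),\qquad\Pr(X=Y)=r^m.$$

*Lower bound.* Give a partition $\pi$ the weight $\operatorname{wt}(\sigma(\pi))$. Order $\Pi_k\sqcup\Sigma_k$ by increasing weight, placing partitions before sets in a tie. This order is admissible, because transversals of $\pi$ contain $\sigma(\pi)$. If $\operatorname{wt}(A\cap[m])<\operatorname{wt}(\sigma(\pi)\cap[m])$, then $A\prec\pi$. By Lemma 4(a), the proportion of pairs with $A\prec\pi$ is at least $\kappa(1-r^m)-o(1)$.

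*Upper bound.* Take any admissible order. For $\pi\in\Pi_k$, put
$$\mathcal P_\pi=\{\pi':\pi'\succeq\pi\},\qquad\mathcal A_\pi=\{A:A\prec\pi\}.$$
Admissibility implies that $(\mathcal P_\pi,\mathcal A_\pi)$ is a league. We must bound $\mathbb E\,\mu(\mathcal A_\pi)$ for uniform $\pi$.

Let $\mathcal L_j$ consist of the $j$ heaviest subsets of $[m]$, and put $a_j=\nu_p(\mathcal L_j)$ and $b_j=\nu_q(\mathcal L_j)$. Fix a small $\eta>0$. By Corollary 8, for large $n$,
$$a_{j-1}+\eta\le\mu(\mathcal P_\pi)\le a_j\quad\Longrightarrow\quad\mu(\mathcal A_\pi)\le1-b_{j-1}+\eta.$$
The variable $\mu(\mathcal P_\pi)$ is uniform on $\{i/|\Pi_k|:1\le i\le|\Pi_k|\}$. Letting $n\to\infty$ and then $\eta\to0$, we get
$$\limsup_{n\to\infty}\mathbb E\,\mu(\mathcal A_\pi)\le\sum_{j=1}^{2^m}(a_j-a_{j-1})(1-b_{j-1})=\Pr(\operatorname{wt}Y\le\operatorname{wt}X)\le\kappa+r^m.$$
Let $m\to\infty$ in both bounds. ∎

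**Proof of Theorem 1.** By Proposition 6,
$$\frac{l(T_n)}{n^n}=\sum_k\frac{N_k}{n^n}\cdot\frac{M(n,k)}{|\Pi_k||\Sigma_k|}+o(1).$$
Non-central ranks contribute $o(1)$. For central ranks, Proposition 9 applies with $q=1-1/e$ and $p=1/e$. The limit is therefore
$$\frac{e^{-2}}{e^{-2}+(1-e^{-1})^2}=\frac1{1+(e-1)^2}.\qquad∎$$

**Proof of Theorem 3.** The leagues described at the start of Section 4 give the lower bound, by Lemma 4(a).

For the upper bound, pass to a subsequence of leagues along which $\mu(\mathcal P)\to a$ and $\mu(\mathcal A)\to b$. We may assume $a>0$. The values $\nu_p(\mathcal L)$ are dense in $[0,1]$, so we can choose $\mathcal L$ with $\nu_p(\mathcal L)$ less than, and arbitrarily close to, $a$. Corollary 8 gives $b\le1-\nu_q(\mathcal L)$. Hence $ab$ is at most the stated supremum.

Finally, suppose $p\le\frac12\le q$. Matsumoto and Tokushige [9] proved that cross-intersecting families of $s$-subsets and $t$-subsets of $[N]$, with $s,t\le N/2$, have product of densities at most $st/N^2$. Given $\mathcal L\subseteq2^{[m]}$, apply this to the $\lfloor pN\rfloor$-sets $X$ with $X\cap[m]\in\mathcal L$ and the $\lfloor(1-q)N\rfloor$-sets $Z$ with $[m]\setminus Z\notin\mathcal L$. These families are cross-intersecting because $\mathcal L$ is an up-set. Letting $N\to\infty$ gives $\nu_p(\mathcal L)(1-\nu_q(\mathcal L))\le p(1-q)$. Equality holds for $m=1$ and $\mathcal L=\{\{1\}\}$. ∎

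## 6. Proof of Theorem 2

A *partial transversal* of a partition is a set meeting each block at most once.

**Lemma 10.** *For every $\gamma\in(0,1)$ there is a positive integer $d=d(q,\gamma)$ such that the following holds for large $n$. If $\mathcal W\subseteq\Sigma_{k-d}$ has $\mu(\mathcal W)\ge\gamma$, then all but a proportion at most $\gamma$ of the partitions in $\Pi_k$ have a partial transversal in $\mathcal W$.*

*Proof.* Put $\varepsilon=\gamma^3/10$ and let $d=C(q,\varepsilon)$ be the constant of Theorem 7. Let $\mathcal P$ consist of the partitions with no partial transversal in $\mathcal W$, and let $\mathcal A$ consist of the $k$-sets containing a member of $\mathcal W$. This is a league; take $J$ and $\mathcal F$ from Theorem 7. Suppose $\mu(\mathcal P)>\gamma$. Then $\nu_q(\mathcal F)\ge\nu_p(\mathcal F)\ge\gamma/2$ for large $n$.

Call $x\subseteq J$ *rich* if $\mathcal W$ contains at least a proportion $\gamma/2$ of the $(k-d)$-sets with trace $x$ on $J$. Let $\mathcal F'$ be the up-set generated by the rich sets. Then $\nu_q(\mathcal F')\ge\gamma/2-o(1)$.

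Suppose $x\subseteq y\subseteq J$. Take a uniform $(k-d)$-set with trace $x$, and add $y\setminus x$ and $d-|y\setminus x|\ge0$ random new points outside $J$. The result is a uniform $k$-set with trace $y$. Hence, for each $y\in\mathcal F'$, the family $\mathcal A$ contains at least a proportion $\gamma/2$ of the $k$-sets with trace $y$.

Harris's inequality for up-sets gives $\nu_q(\mathcal F\cap\mathcal F')\ge\nu_q(\mathcal F)\nu_q(\mathcal F')$. Thus
$$\mu\{A\in\mathcal A:A\cap J\in\mathcal F\}\ge\gamma^3/8-o(1)>\varepsilon,$$
a contradiction. ∎

Now put $q=1-1/e$. Suppose that, for some $\varepsilon=1/m$ with $m\in\mathbb N$ and for infinitely many $n$, there is an independent $U\subseteq T_n$ with $|U|\ge4\varepsilon n^n$. Put $\gamma=\varepsilon^4/6$, take $d$ from Lemma 10, and fix an integer $R$ with
$$R\ge\varepsilon^{-2},\qquad d+\sqrt{dR}\le\varepsilon^4R/2.$$
We derive a contradiction for large $n$.

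**Step 1: a dense interval of ranks.** Call a cell of rank $k$ *heavy* if it contains more than $\varepsilon k!$ elements of $U$. For $A\in\Sigma_k$, let $u(A)$ be the proportion of $\pi\in\Pi_k$ for which $H(\pi,A)$ is heavy. Let $A_k$ be the set of the first $k$ points in a uniformly random ordering of $[n]$.

Cells that are not heavy contain at most $\varepsilon n^n$ elements of $U$ in total. Hence $\sum_kN_k\,\mathbb Eu(A_k)\ge3\varepsilon n^n$. Split the central ranks into intervals of $R$ consecutive integers, discarding a negligible remainder at one end. By (2), one of these intervals $I$ satisfies $\sum_{k\in I}\mathbb Eu(A_k)\ge2\varepsilon R$. From now on, sums over ranks are restricted to $I$.

By the Cauchy–Schwarz inequality,
$$2\sum_{j<k}\mathbb E[u(A_j)u(A_k)]\ge4\varepsilon^2R^2-R\ge2\varepsilon^2R^2.$$
Averaging first over $j$ and then over $\pi$, we find $j\in I$ and $\pi\in\Pi_j$ such that $\mathcal D_0=\{D\in\Sigma_j:H(\pi,D)\text{ is heavy}\}$ satisfies
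$$\sum_{k>j}\mathbb E[1_{\mathcal D_0}(A_j)u(A_k)]\ge\varepsilon^2R.$$

**Step 2: using independence.** For distinct $D,D'\in\mathcal D_0$, draw an arc $D\to D'$ if $Dh=D'$ for some $h\in U$ of rank greater than $j$.

Suppose there is a directed path through $m$ distinct vertices $D_1,\dots,D_m$, with witnesses $h_1,\dots,h_{m-1}$. Right multiplication by $h_i$ is a bijection $H(\pi,D_i)\to H(\pi,D_{i+1})$. So each of the $m$ sets
$$\bigl(U\cap H(\pi,D_i)\bigr)h_i\cdots h_{m-1}\subseteq H(\pi,D_m)\qquad(1\le i\le m)$$
has more than $j!/m$ elements, and two of them meet. Cancelling gives $fh_i\cdots h_{i'-1}=f'$ for some $i<i'$ and some $f,f'\in U$ with images $D_i,D_{i'}$. Every factor on the left differs from $f'$, contradicting independence.

The Gallai–Roy theorem says that a digraph with no directed path on $m$ vertices has a proper colouring with fewer than $m$ colours. Hence some $\mathcal D\subseteq\mathcal D_0$ spans no arc and satisfies
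$$\sum_{k>j}\mathbb E[1_{\mathcal D}(A_j)u(A_k)]\ge\varepsilon^3R.\tag{8}$$
We shall find an arc inside $\mathcal D$.

**Step 3: choosing a rank.** For $|X|\ge j$, let $v(X)$ be the proportion of $j$-subsets of $X$ that lie in $\mathcal D$. Then
$$v(A_k)=\mathbb E[1_{\mathcal D}(A_j)\mid A_k,A_{k+1},\dots]\qquad(k\ge j)$$
is a reverse martingale with values in $[0,1]$. Its increments are orthogonal, and their second moments sum to at most $1$. It follows that $\sum_{k>j+d}\mathbb E(v(A_{k-d})-v(A_k))^2\le d$, and therefore
$$\sum_{k>j+d}\mathbb E|v(A_{k-d})-v(A_k)|\le\sqrt{dR}.$$
Also, (8) gives $\varepsilon\sum_{k>j+d}\mathbb E[u(A_k)v(A_k)]\ge\varepsilon^4R-d$. By the choice of $R$, some $k\in I$ with $k>j+d$ satisfies
$$\varepsilon\,\mathbb E[u(A_k)v(A_k)]-\mathbb E|v(A_{k-d})-v(A_k)|\ge\varepsilon^4/2=3\gamma.\tag{9}$$

**Step 4: finding an arc.** Let $\mathcal W=\{W\in\Sigma_{k-d}:v(W)\ge\gamma\}$. For each $\rho\in\Pi_k$, fix a partial transversal $W(\rho)$ of size $k-d$, chosen from $\mathcal W$ whenever possible. Let $h$ be a uniform map of rank $k$, and put $W=W(\ker h)$.

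Given $\ker h$, the pair $(Wh,\operatorname{im}h)$ has the law of $(A_{k-d},A_k)$. Moreover, $\Pr(h\in U\mid\operatorname{im}h=A)\ge\varepsilon u(A)$. So (9) gives $\mathbb E[1_U(h)v(Wh)]\ge3\gamma$, and hence
$$\Pr(h\in U,\ Wh\in\mathcal W)\ge2\gamma.$$
In particular $\mu(\mathcal W)\ge\gamma$, so Lemma 10 gives $\Pr(W\notin\mathcal W)\le\gamma$. Thus
$$\Pr(h\in U,\ W\in\mathcal W,\ Wh\in\mathcal W)\ge\gamma.\tag{10}$$

Condition on $\ker h$ and on the set $W'=Wh$, and suppose $W,W'\in\mathcal W$. Then $h|_W$ is a uniform bijection $W\to W'$. Let $Z$ be the proportion of $j$-subsets $D\subseteq W$ for which both $D$ and $Dh$ lie in $\mathcal D$. We have $\mathbb EZ=v(W)v(W')\ge\gamma^2$.

The complements $W\setminus D$ have size $k-d-j\le R$, so all but an $o(1)$ proportion of pairs of these complements are disjoint. The image of a disjoint pair is a uniform disjoint pair in $W'$. Its law is within $o(1)$, in total variation, of that of an independent pair. Therefore $\mathbb EZ^2=(\mathbb EZ)^2+o(1)$, uniformly in the conditioning. By Chebyshev's inequality, $Z>0$ with conditional probability $1-o(1)$.

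Finally, given $W$, the set $Wh$ is uniform in $\Sigma_{k-d}$. Since $j\ge|W|-R$, we have $|W\cap Wh|<j$ with probability $1-o(1)$.

By (10), there is therefore an $h\in U$ of rank $k$ with $Z>0$ and $|W\cap Wh|<j$. This gives $D\in\mathcal D$ with $Dh\in\mathcal D$ and $Dh\ne D$, which is an arc inside $\mathcal D$. This contradiction shows that independent subsets of $T_n$ have size $o(n^n)$.

Every subsemigroup has a minimal generating set, and such a set is independent. The number of subsemigroups is thus at most
$$\sum_{i\le o(n^n)}\binom{n^n}{i}=2^{o(n^n)}.\qquad∎$$

## References

1. P. J. Cameron, J. East, D. FitzGerald, J. D. Mitchell, L. Pebody and T. Quinn-Gregson, *Minimum degrees of finite rectangular bands, null semigroups, and variants of full transformation semigroups*, Combinatorial Theory 3(3) (2023), #16. arXiv:2110.09701.
2. P. J. Cameron, M. Gadouleau, J. D. Mitchell and Y. Péresse, *Chains of subsemigroups*, Israel J. Math. 220 (2017). arXiv:1501.06394.
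3. P. J. Cameron, R. Solomon and A. Turull, *Chains of subgroups in symmetric groups*, J. Algebra 127 (1989).
4. I. Dinur and E. Friedgut, *Intersecting families are essentially contained in juntas*, Combin. Probab. Comput. 18 (2009).
5. D. Ellis, N. Keller and N. Lifshitz, *On a biased edge isoperimetric inequality for the discrete cube*, J. Combin. Theory Ser. A 163 (2019). arXiv:1702.01675.
6. Y. Filmus, R. O'Donnell and X. Wu, *A log-Sobolev inequality for the multislice, with applications*. arXiv:1809.03546.
7. E. Friedgut, *Boolean functions with low average sensitivity depend on few coordinates*, Combinatorica 18 (1998).
8. O. Ganyushkin and I. Livinsky, *Length of the inverse symmetric semigroup*, Algebra Discrete Math. 12 (2011).
9. M. Matsumoto and N. Tokushige, *The exact bound in the Erdős–Ko–Rado theorem for cross-intersecting families*, J. Combin. Theory Ser. A 52 (1989).
10. K. Wimmer, *Low influence functions over slices of the Boolean hypercube depend on few coordinates*, Proc. 29th IEEE Conference on Computational Complexity (2014).
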